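# Finitely many eigenfunctions do not determine a time-frequency localization domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that a smooth Jordan domain cannot, in general, be recovered from finitely many eigenfunctions of its Gaussian time-frequency localization operator, even when the eigenvalues are also known. For every $N$ there are arbitrarily many such domains with the same first $N$ eigenvalues and eigenfunctions. They can be taken close in area to any given set, or almost disjoint from one another. Non-uniqueness is also proved for wavelet localization.

## 1. Introduction

This paper gives a negative answer to the question of uniqueness, from finitely many eigenfunctions, in the inverse problem for localization operators posed by Abreu and Dörfler [1].

For $z=x+i\xi$, put $\varphi_z(t)=2^{1/4}e^{2\pi i\xi t}e^{-\pi(t-x)^2}$. The *localization operator* of a plane set $\Omega$ of finite area is the positive compact operator on $L^2(\mathbb R)$ given by
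$$A_\Omega f=\int_\Omega\langle f,\varphi_z\rangle\,\varphi_z\,dA(z).$$
Daubechies [6] showed that the eigenfunctions are the Hermite functions when $\Omega$ is a disc centered at the origin. Abreu and Dörfler proved a converse: if a simply connected domain has even one Hermite function as an eigenfunction, then it is such a disc. They called the general task of finding $\Omega$ from knowledge of eigenfunctions the inverse problem.

There are other positive results. Abreu, Gröchenig, and Romero [2] recover $\Omega$ approximately from its first $\lceil|\Omega|\rceil$ eigenfunctions, with an error controlled by the perimeter. By the theorem of Nicola and Tilli [9], discs are recognized by their area and first eigenvalue. To my knowledge, it has been open whether one eigenfunction, or any fixed number of them, determines a general simply connected domain exactly.

A *smooth Jordan domain* will mean the inside of a $C^\infty$ simple closed curve. We say that $\Omega_1,\dots,\Omega_m$ *share their first $N$ eigenpairs* if the operators $A_{\Omega_l}$ have the same $N$ largest eigenvalues $\lambda_1\ge\dots\ge\lambda_N$ and there are orthonormal $f_1,\dots,f_N$ with $A_{\Omega_l}f_j=\lambda_jf_j$ for all $j$ and $l$.

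**Theorem 1.1.** *For all $N\ge1$ and $m\ge2$, there are $m$ distinct smooth Jordan domains that share their first $N$ eigenpairs.*

Such domains occur near every set, the disc included.

**Theorem 1.2.** *Given a measurable set $E$ of finite positive area and $\epsilon>0$, the domains in Theorem 1.1 can be chosen with $|\Omega_l\triangle E|<\epsilon$ for every $l$.*

They can also be far from one another.

**Theorem 1.3.** *Given $\epsilon>0$, the domains in Theorem 1.1 can be chosen with areas within $\epsilon$ of $1$ and with $|\Omega_k\cap\Omega_l|<\epsilon$ for $k\ne l$.*

The construction applies as well when the eigenfunctions are replaced by functions fixed in advance.

**Theorem 1.4.** *Let $\alpha\ge0$ and $m\ge2$, and let $F_1,\dots,F_N$ be entire. There are $m$ distinct smooth Jordan domains such that*
$$\int_{\Omega_l}\overline{F_j}\,g\,e^{-\alpha|z|^2}\,dA$$
*is independent of $l$ for every $j$ and every entire function $g$.*

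For $\alpha=\pi$, this says that the responses $A_\Omega f_j$ to a finite list of test signals cannot identify all smooth Jordan domains. For $\alpha=0$, it gives domains with the same moments $\int\bar z^jz^k\,dA$ for $j<N$ and all $k$.

The closest earlier work I know concerns the single row $j=0$. Sakai [10] found two Jordan domains with piecewise circular boundaries for which these moments agree; see also Zalcman [11] and the recent preprint [12] on quadrature domains. Here $N$ infinite families of conditions must hold at once, and in Theorem 1.1 the conditions themselves depend on the unknown domains.

Each domain will consist of a core surrounded by thin rings. Bending the rings cancels exactly any small disturbance that they enclose. To make the domain simply connected, we cut its rings at a place enclosed by the rings of all the other domains. The domains therefore have long thin arms, and we make no claim about convex or starlike domains, or about real analytic boundaries. The wavelet case is treated in §5.

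## 2. Preliminaries

The Fock space consists of the entire functions with $\|F\|^2=\int|F|^2e^{-\pi|z|^2}dA<\infty$. For real $V\in L^1$, define $T_V$ on this space by
$$\langle T_VF,G\rangle=\int VF\overline G\,e^{-\pi|z|^2}dA,$$
and write $T_\Omega$ when $V=\chi_\Omega$. The Bargmann transform carries $A_\Omega$ to the operator $T$ of the mirror image of $\Omega$ (see [8, §3.4]). We may therefore work with $T_\Omega$.

Spaces of entire functions carry the topology of locally uniform convergence, in which the closed unit ball of the Fock space is compact. Since $|F(z)|^2e^{-\pi|z|^2}\le\|F\|^2$,
$$\|T_V-T_{V'}\|\le\|V-V'\|_{L^1}.\tag{2.1}$$
Compactness of the unit ball also shows that $\|T_{V_n}-T_V\|\to0$ when $V_n\to V$ weak\* in $L^\infty$ with supports in a fixed disc.

Let $\mathcal W(t)$ be the Wiener algebra of Laurent series $\sum c_kz^k$ with norm $\sum|c_k|t^k$. Let $P_-$ be the projection onto the negative powers, let $\mathcal W_-(t)$ be its range, and put $P_+=I-P_-$. Fix $\alpha\ge0$ and $\rho>0$, and regard
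$$Y=\mathcal W_-(\rho)^N$$
as a *real* Banach space. Write the components of $\Lambda\in Y$ as $\Lambda_j=\sum_{k\ge0}\Lambda_{jk}z^{-k-1}$. For $g=\sum g_kz^k$, put $\Lambda_j[g]=\sum_k\Lambda_{jk}g_k$. Every continuous real linear functional on $Y$ has the form
$$\ell(\Lambda)=\operatorname{Re}\sum_j\Lambda_j[g_j],\qquad g_j=\sum_kg_{jk}z^k,\quad g_{jk}=O(\rho^{-k}).\tag{2.2}$$

Given an $N$-tuple $F$ of entire functions and a real measure $\nu$ of compact support, define the $N$-tuple of series $\Lambda_F(\nu)$ by
$$\Lambda_F(\nu)_{jk}=\int\overline{F_j(z)}\,z^ke^{-\alpha|z|^2}\,d\nu .$$
Functions are identified with measures by means of $dA$. Note that $\Lambda_F(\nu)=0$ exactly when $\int\overline{F_j}\,g\,e^{-\alpha|z|^2}d\nu=0$ for all $j$ and all entire $g$.

For $\Lambda\in Y$, let $H_F\Lambda$ be the matrix with entries $\Lambda_j[F_k]-\overline{\Lambda_k[F_j]}$. The operator $H_F$ depends continuously on $F$. Because $\nu$ is real,
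$$H_F\Lambda_F(\nu)=0\quad\text{whenever }\Lambda_F(\nu)\in Y.\tag{2.3}$$

**Lemma 2.1.** *Let $F$ range over a compact set, and let $\nu$ be supported in a fixed compact subset of $\{|z|<\rho\}$. Then $\|\Lambda_F(\nu)\|\le C\|\nu\|$, and $\Lambda_F(\nu)$ is jointly continuous. For bounded $\|\nu\|$, its values lie in a compact subset of $Y$. If $\nu_n\to\nu$ weak\*, then $\Lambda_F(\nu_n)\to\Lambda_F(\nu)$ in $Y$, uniformly in $F$.*

*Proof.* The coefficients are bounded by $C\|\nu\|\rho_0^k$ for some $\rho_0<\rho$. For fixed $j$ and $k$, the integrands form a compact family of continuous functions. All the assertions follow. ∎

Let $X$ be the real subspace of $\mathcal W_-(\rho)$ consisting of the series $s=\sum s_kz^{-k-1}$ with $s_0$ real. The next lemma is a form of the classical local solvability of the inverse potential problem (see [4]). We include a proof because the function space matters.

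**Lemma 2.2.** *Let $\rho<\rho_1<r$. For small $s\in X$, there are a domain $D_r(s)=\{te^{i\theta}:0\le t<p_s(\theta)\}$, with $p_s>\rho_1$ real analytic, and a function $I_s$, holomorphic in $D_r(s)$ and continuous on its closure, such that*
$$\bar z=r^2/z+s(z)+I_s(z)\quad\text{on }\partial D_r(s).\tag{2.4}$$
*The map $s\mapsto p_s$ is Lipschitz in the supremum norm, and $s\mapsto I_s$ is $C^1$ with values in $H^\infty(|z|<\rho_1)$. For small real $\eta$, the domain $D_r(\eta/z)$ is the disc of radius $\sqrt{r^2+\eta}$.*

*Proof.* Consider series $\phi=\sum_{k\ge1}c_kz^k$ with $c_1$ real and finite norm $\sum|c_k|(r^2/\rho_1)^k$. The series $\tilde\phi=\sum\bar c_kr^{2k}z^{-k}$ has the same norm in $\mathcal W_-(\rho_1)$, and it equals $\bar\phi$ on $|z|=r$. With an extra real unknown $\tau$, we solve
$$\tilde\phi-P_-\Big[\frac{r^2+i\tau}{\phi}+s\circ\phi\Big]=0\quad\text{in }\mathcal W_-(\rho_1).\tag{2.5}$$
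For $\phi$ near $z$, the norm of $1/\phi$ in $\mathcal W(\rho_1)$ is less than $1/\rho$. The left side is therefore $C^1$ in $(\phi,\tau,s)$. It vanishes at $(z,0,0)$, where its derivative in $(\phi,\tau)$ is the isomorphism
$$(\dot\phi,\dot\tau)\mapsto(2r^2\dot c_1-i\dot\tau)z^{-1}+\sum_{k\ge2}\overline{\dot c_k}\,r^{2k}z^{-k}.$$
The implicit function theorem gives a $C^1$ solution $(\phi_s,\tau_s)$.

The function $\phi_s$ is close to the identity on a disc of radius greater than $r$. Thus $D_r(s)=\phi_s(\{|z|<r\})$ has the stated form, and $p_s$ is Lipschitz in $s$. By (2.5), the difference between $\tilde\phi_s$ and the expression in brackets extends holomorphically to $|z|\le r$. Composing with $\phi_s^{-1}$ gives (2.4) with $r^2+i\tau_s$ in place of $r^2$. The area $\frac1{2i}\oint\bar z\,dz=\pi(r^2+i\tau_s+s_0)$ is real, so $\tau_s=0$.

Cauchy's formula now gives
$$I_s(z)=\frac1{2\pi i}\int_{|\zeta|=r}\frac{\overline{\phi_s(\zeta)}\,\phi_s'(\zeta)}{\phi_s(\zeta)-z}\,d\zeta,$$
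which shows that $I_s$ is $C^1$ in $s$. Finally, $\phi=z\sqrt{1+\eta/r^2}$ solves (2.5) when $s=\eta/z$. ∎

The right side of (2.4) is the Schwarz function [5] of the boundary; call it $S_s$. Write $F_j^*(w)=\overline{F_j(\bar w)}$, and put
$$\Psi_r(F,s)=\Lambda_F\big(\chi_{D_r(s)}-\chi_{D_r(0)}\big).$$

**Lemma 2.3.** *The map $\Psi_r$ takes values in $Y$ and is differentiable in $s$. Both $\Psi_r$ and its derivative are jointly continuous in $(F,s)$. For fixed $F$, the derivative $L_r$ at $s=0$ differs by a compact operator from*
$$s\mapsto\big(\pi e^{-\alpha r^2}F_j^*(r^2/z)\,s\big)_{j=1}^N.$$
*The range of $L_r$ contains $\Lambda_F(h\,\sigma_r)$ for every real trigonometric polynomial $h$, where $\sigma_r$ is arc length on $|z|=r$.*

*Proof.* Let $W_j(z,w)=\int_0^wF_j^*(v)e^{-\alpha zv}dv$, an entire function of two variables. By the theorems of Stokes and Cauchy,
$$\int_{D_r(s)}\overline{F_j}z^ke^{-\alpha|z|^2}dA=\frac1{2i}\int_{\partial D_r(s)}W_j(z,\bar z)z^kdz=\frac1{2i}\int_{|z|=\rho}W_j(z,S_s)z^kdz .$$
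Hence the $j$-th component of $\Psi_r$ is $\pi P_-[W_j(z,S_s)-W_j(z,r^2/z)]$. The map $s\mapsto S_s$ is $C^1$ into the Banach algebra $\mathcal W(\rho)$, and the regularity assertions follow.

Differentiating, we obtain
$$(L_rs)_j=\pi e^{-\alpha r^2}P_-\big[F_j^*(r^2/z)(s+\dot Is)\big],$$
where $\dot I$ is the derivative of $I_s$ at $0$. The operator $\dot I$ is compact because the inclusion $H^\infty(|z|<\rho_1)\subset\mathcal W(\rho)$ is compact. The product $F_j^*(r^2/z)s$ contains only negative powers.

Differentiating each moment directly shows that $L_rs=\Lambda_F(h_s\sigma_r)$, where $h_s$ is the normal velocity of $\partial D_r(ts)$ at $t=0$. By (2.4), $\int z^kh_s\,d\sigma_r=\pi s_k$ for $k\ge0$. These moments determine the real function $h_s$, so every real trigonometric polynomial occurs as an $h_s$. ∎

## 3. Point masses and thin rings

In this section, $F^0$ is a fixed $N$-tuple of linearly independent entire functions, $Y_0=\ker H_{F^0}$, and $L_r$ is computed at $F^0$. The space $Y_0$ is closed and has finite codimension in $Y$. By (2.3), it contains the range of every $L_r$.

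The first lemma uses the argument by duality and analytic continuation with which Bell [3, Theorem 1.7] confines the nodes of a quadrature domain to a small disc.

**Lemma 3.1.** *Let $D_0$ be an open disc in $\{|z|<\rho\}$. The real linear span of $\{\Lambda_{F^0}(\delta_b):b\in D_0\}$ is dense in $Y_0$.*

*Proof.* Suppose that the functional (2.2) vanishes on this span. Then $\operatorname{Re}\sum\overline{F^0_j}g_j=0$ on $D_0$. Polarization and analytic continuation give
$$\sum_j\Big(g_j(z)\overline{F^0_j(w)}+F^0_j(z)\overline{g_j(w)}\Big)=0,\qquad|z|,|w|<\rho .$$
Choose $N$ points $w_i$ for which $[F^0_j(w_i)]$ is invertible. It follows that $g_j=\sum_kc_{jk}F^0_k$, and substitution yields $c_{jk}=-\overline{c_{kj}}$.

If $\Lambda\in Y_0$, the matrix $\Lambda_j[F_k^0]$ is Hermitian, so $\sum c_{jk}\Lambda_j[F^0_k]$ is purely imaginary. Thus $\ell$ vanishes on $Y_0$, and the Hahn–Banach theorem finishes the proof. ∎

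Point masses give only approximation. Perturbations of finitely many circles reach all of $Y_0$.

**Lemma 3.2.** *For every $\rho'>\rho$, there are distinct radii $r_1,\dots,r_M\in(\rho,\rho')$ such that $L(s^1,\dots,s^M)=\sum_iL_{r_i}s^i$ maps $X^M$ onto $Y_0$.*

*Proof.* Fix $z$ with $|z|=\rho$. By linear independence and the identity theorem, the vectors $(F_j^{0*}(r^2/z))_j$ with $\rho<r<\rho'$ span $\mathbb C^N$. By compactness, finitely many radii can be chosen so that the matrix
$$\mathsf A(z)=\big[\pi e^{-\alpha r_i^2}F_j^{0*}(r_i^2/z)\big]_{j,i}$$
has rank $N$ everywhere on $|z|=\rho$. By Wiener's lemma, the right inverse $\mathsf B=\mathsf A^\dagger(\mathsf A\mathsf A^\dagger)^{-1}$ has entries in $\mathcal W(\rho)$. Here $\dagger$ is the conjugate transpose on the circle. Since $\mathsf A$ has no positive powers,
$$\mathsf AP_-(\mathsf By)=y-P_-\big(\mathsf AP_+(\mathsf By)\big),\qquad y\in Y.$$
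The operator $y\mapsto P_+(\mathsf By)$ is compact, since it has finite rank when $\mathsf B$ is replaced by a Laurent polynomial.

Define $Qy\in X^M$ by deleting the imaginary parts of the coefficients of $z^{-1}$ in $P_-(\mathsf By)$. Lemma 2.3 shows that $LQ-I$ is compact. The range of $L$ is therefore closed and has finite codimension.

Suppose that this range is not $Y_0$. Take a functional (2.2) that vanishes on it but not on $Y_0$. We claim that $\ell\circ L_r\ne0$ for some $r\in(\rho,\rho')$. Adding that radius lowers the codimension, so finitely many additions will prove the lemma.

If the claim is false, then $\ell(\Lambda_{F^0}(h\sigma_r))=0$ for $\rho<r<\rho'$ and every real trigonometric polynomial $h=\sum h_ne^{in\theta}$. In terms of the Taylor coefficients $F^0_{jp}$,
$$\ell(\Lambda_{F^0}(h\sigma_r))=2\pi re^{-\alpha r^2}\operatorname{Re}\sum_{j,k,n}g_{jk}\,h_n\,\overline{F^0_{j,k+n}}\;r^{2k+n},\tag{3.1}$$
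where $k\ge0$ and $k+n\ge0$. The power series converges for all $r$, because $F^0$ is entire and $n$ is bounded. Hence (3.1) vanishes for $0<r<\rho$ as well.

For those $r$, it equals $e^{-\alpha r^2}\int h\operatorname{Re}\sum\overline{F^0_j}g_j\,d\sigma_r$. Thus $\operatorname{Re}\sum\overline{F_j^0}g_j\equiv0$ in $|z|<\rho$. By Lemma 3.1, $\ell$ vanishes on $Y_0$, a contradiction. ∎

Fix these radii, and put
$$\Psi(F,s^1,\dots,s^M)=\sum_i\Psi_{r_i}(F,s^i),\qquad e=(1/z,\dots,1/z)\in X^M.$$
Let $\Pi$ be a bounded projection of $Y$ onto $Y_0$. There is a bounded linear map $R:Y\to X^M$ with $LR=\Pi$. Indeed, $Y$ is isomorphic to real $\ell^1$, and the open mapping theorem provides uniformly bounded preimages of the projected basis vectors.

**Lemma 3.3.** *Given $\kappa>0$, there are a closed neighborhood $\mathcal U$ of $F^0$ and a number $\eta_0>0$ such that the following hold for $F\in\mathcal U$ and $0<\eta<\eta_0$.*

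(i) *If $y\in Y$ and $\|Le+\Pi y\|\le\kappa/2$, then there is a unique $u\in Y_0$ with $\|u\|\le\kappa$ and*
$$\Pi\big(\Psi(F,\eta(e+Ru))+\eta y\big)=0.$$
*It depends continuously on $(F,y)$.*

(ii) *If $\Lambda\in Y$ satisfies $\Pi\Lambda=0$ and $H_F\Lambda=0$, then $\Lambda=0$.*

*Proof.* Put $\mathcal N(F,u)=\eta^{-1}\Pi\Psi(F,\eta(e+Ru))-Le-u$. We have $\Psi(F,0)=0$, and the derivative of $\Psi$ in $s$ tends to $L$ as $(F,s)\to(F^0,0)$. So for small $\mathcal U$ and $\eta_0$, the map $\mathcal N(F,\cdot)$ is bounded by $\kappa/2$ and has Lipschitz constant at most $1/2$ on the ball $\|u\|\le\kappa$. The equation in (i) reads
$$u=-\mathcal N(F,u)-(Le+\Pi y),$$
and the contraction principle applies.

For (ii), $H_{F^0}$ is injective on the finite dimensional space $\ker\Pi$. The same is then true of $H_F$ for $F$ near $F^0$. ∎

The center of the circles can be any point $a$. If $F^a(\zeta)=F(a+\zeta)e^{-\alpha\bar a\zeta-\alpha|a|^2/2}$, then for $z=a+\zeta$,
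$$\overline{F(z)}g(z)e^{-\alpha|z|^2}=\overline{F^a(\zeta)}g^a(\zeta)e^{-\alpha|\zeta|^2}.\tag{3.2}$$
To use the preceding constructions *with center $a$* means to apply them to $F^a$ in the variable $\zeta$.

## 4. Proofs of the theorems

All four theorems follow from one statement.

**Proposition 4.1.** *Let $m\ge2$, and let $E_{l,n}$ be measurable subsets of a fixed disc $B$, for $1\le l\le m$ and $n\ge1$. Suppose that for each $l$ the functions $\chi_{E_{l,n}}$ converge weak\* to the same nonzero function $V$. Let $N$ and $\epsilon>0$ be given. For all large $n$, there are distinct smooth Jordan domains $\Omega_l$ with $|\Omega_l\triangle E_{l,n}|<\epsilon$ that have whichever of the following properties is prescribed:*

(a) *the operators $T_{\Omega_l}$ share their first $N$ eigenpairs;*

(b) *the conclusion of Theorem 1.4 holds for a given $\alpha$ and given entire functions.*

*Proof.* **Step 1. The functions.** In case (b), we may assume that the given tuple $F^0$ is linearly independent. Put $F^\Omega=F^0$ for all $\Omega$.

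In case (a), let $\alpha=\pi$. The operator $T_V$ is positive, compact, and injective. After increasing $N$, we may assume that its eigenvalues satisfy $\lambda_N>\gamma>\lambda_{N+1}$ for some $\gamma$. Let $F^0$ consist of its first $N$ orthonormal eigenfunctions. When $\|T_\Omega-T_V\|$ is small, $T_\Omega$ has exactly $N$ eigenvalues above $\gamma$. The corresponding spectral projection $P_\Omega$ depends continuously on $T_\Omega$, and
$$F^\Omega=(P_\Omega F_1^0,\dots,P_\Omega F_N^0)$$
is a basis of its range.

In either case, all the tuples $F^\Omega$ lie in a fixed compact set $\mathcal F$.

**Step 2. The circles.** Choose an open disc $D_0$ whose closure misses $\overline B$. Let $K$ be a closed disc centered at $0$ that contains both discs. Put $a_l=e^{2\pi il/m}$, and choose $\rho$ so large that every disc $U_l=\{|z-a_l|<\rho\}$ contains $K$. The strict triangle inequality lets us choose $\rho'>\rho$ so close to $\rho$ that
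$$|(1-\rho')a_l-a_k|<\rho,\qquad|(1+\rho)a_l-a_k|>\rho'\qquad(k\ne l).\tag{4.1}$$
By the first inequality, $K\cup\{(1-\rho')a_l\}$ has a convex open neighborhood $O_l$ with
$$\overline{O_l}\subset U_k\quad\text{for all }k\ne l.\tag{4.2}$$
The segment from $0$ to $(1-\rho')a_l$ lies in $O_l$ and crosses the annulus $\rho<|z-a_l|<\rho'$ radially.

Apply §§2–3 with center $a_l$. We obtain radii $r_{li}\in(\rho,\rho')$ and objects $\Lambda^l_F$, $Y_0^l$, $\Psi_l$, $L_l$, $\Pi_l$, $R_l$, $e_l$.

**Step 3. The rings.** For small $\eta>0$, put $r_{li}^+=(r_{li}^2+\eta)^{1/2}$. Let $\mathcal R_l$ be the union of the disjoint round rings $r_{li}<|z-a_l|<r_{li}^+$.

Given $u_l\in Y^l_0$ with $\|u_l\|\le\kappa$, apply Lemma 2.2 to the components of $\eta(e_l+R_lu_l)$. This gives curves $|z-a_l|=p_{li}(\theta)$ with $|p_{li}-r_{li}^+|\le C\kappa\eta$. Fix a smooth function $\psi$, supported in $|x|<1/(4\rho')$, with $\psi(0)=1$. In polar coordinates about $a_l$, define
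$$\Theta_{l,u_l}(t,\theta)=\Big(t+\sum_i\psi\Big(\frac{t-r_{li}^+}{\eta}\Big)\big(p_{li}(\theta)-r_{li}^+\big),\ \theta\Big).$$
Fix $\kappa$ so small that the radial derivative lies in $[\frac12,\frac32]$ for all small $\eta$.

Then $\Theta_{l,u_l}$ is a smooth diffeomorphism of the plane that depends continuously on $u_l$ in the uniform topology. It has Jacobian at most $2$ and moves points by $O(\eta)$. It fixes the inner circles of the rings and every point outside the annulus $\rho<|z-a_l|<\rho'$. The bent rings $\mathcal R_l(u_l)=\Theta_{l,u_l}(\mathcal R_l)$ satisfy
$$\Lambda^l_F\big(\chi_{\mathcal R_l(u_l)}\big)=\Psi_l\big(F,\eta(e_l+R_lu_l)\big).\tag{4.3}$$

**Step 4. The cores.** By Lemma 3.1, there are finite real combinations $\mu_l$ of point masses in $D_0$ with $\|L_le_l+\Lambda^l_{F^0}(\mu_l)\|<\kappa/8$. Choose a closed neighborhood $\mathcal U$ of $F^0$ on which Lemma 3.3 holds for every $l$ and on which
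$$\|L_le_l+\Pi_l\Lambda^l_F(\mu_l)\|\le\kappa/4.\tag{4.4}$$

Let $\mu$ be the sum of the negative parts of the $\mu_l$, so that $\mu+\mu_l\ge0$ for each $l$. About each atom of $\mu+\mu_l$, place a disc whose area is $\eta$ times the mass of the atom. Call the union of these discs $d_l$. For small $\eta$, their closures are disjoint and lie in $D_0$. Moreover, $\eta^{-1}\chi_{d_l}\to\mu+\mu_l$ weak\* as $\eta\to0$.

By Vitali's covering theorem, there is a finite union $E_l'$ of open discs in $B$, with disjoint closures, such that $|E_l'\triangle E_{l,n}|<\eta^2$. Put $G_l=E_l'\cup d_l$.

**Step 5. Cutting and joining.** We modify $G_l\cup\mathcal R_l$ inside $O_l$. Cut each ring by a narrow radial slit. Beside the slits, add a narrow radial strip that crosses all the rings. Join the discs of $G_l$ to the inner end of this strip by narrow strips that form a tree, and round the corners.

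The result is a smooth Jordan domain $\Omega_l^0\subset\{|z-a_l|<\rho'\}$. With the slits and strips narrow enough, it differs from $G_l\cup\mathcal R_l$ by a subset of $O_l$ of area less than $\eta^2$.

For $u=(u_1,\dots,u_m)$ in the product $\mathcal B$ of the closed balls $\|u_l\|\le\kappa$, define the smooth Jordan domains
$$\Omega_l(u)=\Theta_{l,u_l}(\Omega^0_l).$$
Their characteristic functions depend continuously on $u$ in $L^1$, and
$$\chi_{\Omega_l(u)}=\chi_{\mathcal R_l(u_l)}+\chi_{G_l}+\nu_l(u),\qquad\|\nu_l(u)\|_{L^1}\le2\eta^2.\tag{4.5}$$
The support of $\nu_l(u)$ is within $O(\eta)$ of $O_l$. By (4.2), for small $\eta$ it lies in a fixed compact subset of each $U_k$ with $k\ne l$.

The domains are distinct. Indeed, $\mathcal R_l(u_l)$ contains a point $(1+t)a_l$ with $t>\rho$. By (4.1), this point is at distance greater than $\rho'$ from $a_k$ when $k\ne l$. It therefore belongs to $\Omega_l(u)$ and not to $\Omega_k(u)$.

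Also, $|\Omega_l(u)\triangle E_{l,n}|\le C\eta$, with $C$ independent of $n$ and $u$. Take $\eta$ small enough that $C\eta<\epsilon$. By (2.1) and the remark after it, taking $\eta$ small and $n$ large makes Step 1 apply to every $\Omega_l(u)$, with
$$F(u):=F^{\Omega_1(u)}\in\mathcal U\cap\mathcal F.$$
The map $u\mapsto F(u)$ is continuous.

**Step 6. The fixed point.** Define
$$y_l(u)=\eta^{-1}\Lambda^l_{F(u)}\Big(\chi_{G_l}-V-\eta\mu-\sum_{k\ne l}\nu_k(u)\Big).$$
The measure in parentheses is supported in a fixed compact subset of $U_l$. Dividing it by $\eta$ gives
$$\big(\eta^{-1}\chi_{d_l}-\mu\big)+\eta^{-1}\Big(\chi_{E_l'}-\chi_{E_{l,n}}-\sum_{k\ne l}\nu_k(u)\Big)+\eta^{-1}\big(\chi_{E_{l,n}}-V\big).$$
The first term tends weak\* to $\mu_l$ as $\eta\to0$. The second has mass $O(\eta)$. For fixed $\eta$, the third tends weak\* to zero as $n\to\infty$. By Lemma 2.1 and (4.4), we can fix $\eta$ so that, for all large $n$,
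$$\|L_le_l+\Pi_ly_l(u)\|\le\kappa/2\qquad\text{for all }l\text{ and all }u\in\mathcal B.$$

Let $\mathcal T_l(u)$ be the solution given by Lemma 3.3(i) for the data $(F(u),y_l(u))$. Then $\mathcal T=(\mathcal T_1,\dots,\mathcal T_m)$ maps $\mathcal B$ continuously into itself. By Lemma 2.1, the data lie in a compact subset of the domain of the solution map, so $\mathcal T(\mathcal B)$ is relatively compact. Schauder's theorem gives a fixed point $u$.

Write $\Omega_l=\Omega_l(u)$ and $F=F(u)$, and put
$$\omega=V+\eta\mu+\sum_{k=1}^m\nu_k(u).$$
This measure does not depend on $l$. By (4.3) and (4.5),
$$\Lambda^l_F(\chi_{\Omega_l}-\omega)=\Psi_l\big(F,\eta(e_l+R_lu_l)\big)+\eta y_l(u).$$
This element of $Y$ is annihilated by $\Pi_l$, since $u$ is a fixed point. It also satisfies (2.3). Lemma 3.3(ii) shows that it is zero. Thus, by (3.2),
$$\int_{\Omega_l}\overline{F_j}\,g\,e^{-\alpha|z|^2}dA=\int\overline{F_j}\,g\,e^{-\alpha|z|^2}d\omega\tag{4.6}$$
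for all $j$ and $l$ and every entire $g$. This proves (b).

In case (a), identity (4.6) says that $T_{\Omega_l}F_j=T_{\Omega_1}F_j$. The operators therefore agree on the span of the first $N$ eigenfunctions of $T_{\Omega_1}$. These functions are eigenfunctions of every $T_{\Omega_l}$, with the same eigenvalues, all greater than $\gamma$. Since $T_{\Omega_l}$ has exactly $N$ eigenvalues greater than $\gamma$, they are its first $N$. ∎

*Proof of Theorems 1.1, 1.2, and 1.4.* After discarding a set of small area, we may assume that $E$ is bounded. Apply Proposition 4.1 with $E_{l,n}=E$. ∎

*Proof of Theorem 1.3.* Divide a square of area $m$ into $mn$ congruent parallel strips. Let $E_{l,n}$ be the union of the strips whose index is congruent to $l$ modulo $m$. These sets are disjoint and have area $1$. Their characteristic functions tend weak\* to $1/m$ times that of the square. Apply Proposition 4.1(a) with $\epsilon/2$ in place of $\epsilon$. ∎

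## 5. Wavelet localization

Abreu and Dörfler also considered the wavelet localization operators of Daubechies and Paul [7]. After the half plane is mapped to the unit disc $\mathbb D$, these become the operators
$$\langle T_\Omega F,G\rangle=\int_\Omega F\overline G\,(1-|z|^2)^\beta dA$$
on the Bergman space of $\mathbb D$ with weight $(1-|z|^2)^\beta$, where $\beta>-1$.

**Theorem 5.1.** *Proposition 4.1(a) holds for these operators when $\overline B\subset\mathbb D$, and the domains are relatively compact in $\mathbb D$. In particular, for all $N$ and $m$ there are $m$ distinct smooth Jordan domains whose wavelet localization operators share their first $N$ eigenpairs.*

*Proof.* Replace entire functions by functions holomorphic in $\mathbb D$, and $e^{-\alpha|z|^2}$ by $(1-|z|^2)^\beta$. Require $\rho'^2<\rho<\rho'<1$, which is permitted because $\rho'$ may be taken arbitrarily close to $\rho$. All sets then stay in a fixed compact subset of $\mathbb D$, where (2.1) holds up to a constant. Four further changes are needed.

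First, in Lemma 2.3 take $W_j(z,w)=\int_0^wF_j^*(v)(1-zv)^\beta dv$, which is holomorphic in the unit bidisc. For small $s$, both $z$ and $S_s$ have norm less than $1$ in $\mathcal W(\rho)$, since $r^2<\rho$. The proof therefore applies, with $(1-r^2)^\beta$ in place of $e^{-\alpha r^2}$.

Second, the series in (3.1) now converges for $r^2<\rho$. This includes the interval $0<r<\rho'$, which is all that Lemma 3.2 uses.

Third, replace the translation in (3.2) by an automorphism $\phi_a$ of $\mathbb D$ with $\phi_a(0)=a$, and put $F^a=(F\circ\phi_a)(\phi_a')^{1+\beta/2}$. Densities are transported by composition with $\phi_a$, and point masses acquire the corresponding positive Jacobian factor. The integrals in (4.6) are unchanged.

Fourth, carry out Step 2 in the hyperbolic metric. Place the $a_l$ at equal angles at distance $1$ from the origin, and let the $U_l$ be hyperbolic discs about them with a common large radius. The diameter through $a_l$ meets $\partial U_l$ in two points. By the strict triangle inequality, one lies inside every other $U_k$ and one lies outside every other $\overline{U_k}$. This replaces (4.1), and geodesic convexity gives the sets $O_l$.

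The remaining steps are unchanged, with polar coordinates taken in the variable $\phi_{a_l}^{-1}(z)$. ∎
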